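\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}

\begin{document}
\title{\bf Two monochromatic paths in a $3$-coloured complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many vertices of a $3$-edge-coloured complete graph on $n$ vertices can always be covered by two disjoint monochromatic paths or cycles? Gy\'arf\'as, S\'ark\"ozy and Selkow conjectured in 2011 that the answer is at least $6n/7$. We disprove this conjecture and show that the answer is $(14/17+o(1))n$.
\end{abstract}

\section{Introduction}

Two of the oldest questions about edge-coloured complete graphs ask how long a monochromatic path must be present, and how many monochromatic paths are needed to cover all the vertices. For two colours both were answered by Gerencs\'er and Gy\'arf\'as \cite{GG} in 1967: one path covers about two thirds of the vertices and two disjoint paths cover everything. Bessy and Thomass\'e \cite{BT} proved the second statement for cycles as well.

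With three colours both questions took much longer. The longest monochromatic path or cycle which is guaranteed in a $3$-coloured $K_n$ has $(1/2+o(1))n$ vertices, by results of Figaj and \L uczak \cite{FL} and of Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS07}. The latter authors \cite{GRSS11} also showed that three disjoint monochromatic cycles cover all but $o(n)$ vertices, and Pokrovskiy \cite{Po} showed that three disjoint monochromatic paths cover all of them. Gy\'arf\'as's conjecture that $t$ paths always suffice for $t$ colours was recently disproved by Li and Wang \cite{LW} for large $t$ and by Liu and Wu \cite{LiuWu} for $t=4$. The survey \cite{Gy} describes many related problems.

In a paper written in 2011, Gy\'arf\'as, S\'ark\"ozy and Selkow \cite{GSS} joined the two questions by asking how many vertices of a $t$-coloured $K_n$ can be covered by $s$ monochromatic paths or cycles. By the above results, the only case with at most three colours in which the asymptotic answer is unknown is $t=3$, $s=2$. For this case they proposed the following.

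\begin{conj}[\cite{GSS}]\label{conj}
Every $3$-coloured $K_n$ contains two vertex-disjoint monochromatic paths (cycles) which cover at least $6n/7$ vertices.
\end{conj}

The constant comes from a \emph{nested} colouring, in which the vertices are split into parts $A_1,A_2,A_3$ with sizes in ratio $1:2:4$ and each edge is coloured by the least index of a part it meets. This colouring is extremal for two closely related problems. It minimises the largest matching using only two colours \cite{GSS}, and the longest path using only two colours \cite{MS}. Buci\'c and Khamseh \cite{BK} extended the latter result to any number of colours, showing that $\ell+\lfloor(\ell-2)/(2^t-2)\rfloor$ is the least order of a $t$-coloured complete graph which forces a path on $\ell$ vertices missing a colour. For the problem in Conjecture~\ref{conj}, two applications of the $3$-colour Ramsey theorem give $(3/4-o(1))n$, and we know of no earlier improvement on either $3/4$ or $6/7$. We show that the truth lies strictly between them.

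\begin{thm}\label{main}
Every $3$-coloured $K_n$ contains two vertex-disjoint monochromatic cycles which cover at least $(14/17-o(1))n$ vertices. For every $n$ there is a $3$-colouring of $K_n$ in which any two monochromatic paths cover at most $14n/17+16$ vertices.
\end{thm}

The two paths in the second statement are allowed to intersect. So the constant $14/17$ is the same for paths and for cycles, with or without disjointness.

Our approach comes from that of Buci\'c and Khamseh \cite{BK}. They give each colour its own target, and the resulting asymmetric statement survives the deletion of vertices, so that it can be proved by induction. We apply this idea to the obstructions to large fractional matchings. When these obstructions are nested we obtain a weighted form of their formula, and the constant $6/7$. The new phenomenon is that two obstructions can cross inside a second component of the third colour. A single crossing lowers the constant to $14/17$, and an asymmetric induction shows that further crossings do not lower it again.

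\section{Preliminaries}

As usual in this area, the empty set, a vertex and an edge count as cycles. We write $x^+=\max(x,0)$.

A \emph{weighted colouring} is a finite set $V$ with positive weights $w(v)$, together with a colouring of all edges $uv$ with colours $1,2,3$. Loops $vv$ count as edges and are coloured too. For $X\subseteq V$ and a function $g$ we write
$$|X|=\sum_{v\in X}w(v),\qquad g[X]=\sum_{v\in X}w(v)g(v).$$
A \emph{component} is a connected component of one colour, possibly a single vertex. We use the same letter for its vertex set and its edge set. Thus every vertex lies in exactly three components and every edge lies in exactly one.

A \emph{barrier} for a set $E$ of edges is a function $g:V\to\{-1,0,1\}$ with $g(u)+g(v)\le0$ for all $uv\in E$. Its \emph{value} is $g[V]$. We put $I(g)=g^{-1}(1)$, $S(g)=g^{-1}(-1)$ and $U(g)=V\setminus S(g)$, abbreviated to $I_i,S_i,U_i$ when $g=g_i$. So the value is $|I(g)|-|S(g)|$, and $E$ has no edge between $I(g)$ and $U(g)$. Two facts follow at once from the definition.
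\begin{itemize}
\item[(B1)] If $E$ contains all edges between disjoint sets $X$ and $Y$, then $g\le0$ on $X\cup Y$, or $g=-1$ on $X$, or $g=-1$ on $Y$. In particular $g[X\cup Y]\le\big||X|-|Y|\big|$.
\item[(B2)] If $F\subseteq F'$ and $E$ contains all edges between $F$ and $F'$, including the loops on $F$, then $g[F']\le(|F'\setminus F|-|F|)^+$.
\end{itemize}

Barriers $g_1,g_2$ for $E_1,E_2$ \emph{cross} if both $I_1\cap U_2$ and $I_2\cap U_1$ are non-empty. No edge between these two sets lies in $E_1\cup E_2$. In particular, $g_1$ and $g_2$ do not cross if $E_1\cup E_2$ contains every edge.

The first lemma is the weighted counterpart of the asymmetric formula of \cite{BK}. The nesting argument in its proof goes back to the use of the Tutte--Berge formula in \cite{GSS}.

\begin{lem}\label{nested}
If $t$ barriers have values $0<d_1\le\dots\le d_t$ and no two of them cross, then $|V|\ge2^{t-1}d_1+\dots+2d_{t-1}+d_t$.
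\end{lem}
\begin{proof}
Number the barriers so that $|I_1|\le\dots\le|I_t|$. For $i<j$ we have $|I_j|>|S_i|$, so $I_j\not\subseteq S_i$ and hence $I_i\subseteq S_j$. Therefore the sets $I_j$ are disjoint and $|I_j|\ge g_j[V]+\sum_{i<j}|I_i|$. By induction $|V|\ge\sum_j|I_j|\ge\sum_j2^{t-j}g_j[V]$, and this sum is smallest when the values increase.
\end{proof}

The second is a fractional form of the theorem of Cockayne and Lorimer \cite{CL} for three colours.

\begin{lem}\label{CL}
If $g_i$ is a barrier for the edges of colour $i$, for $i=1,2,3$, then
$$g_1[V]+g_2[V]+g_3[V]+\min_i g_i[V]\le2|V|.$$
\end{lem}
\begin{proof}
Otherwise for each $i$ there is a vertex $v_i$ at which $g_1+g_2+g_3+g_i\ge3$. At $v_i$ we have $g_i=1$, and the other two functions are non-negative and not both zero. So the edge $v_1v_2$ has colour $3$, which forces $g_3(v_1)=0$. The edge $v_1v_3$ similarly forces $g_2(v_1)=0$, a contradiction.
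\end{proof}

A colouring is \emph{four-part} if $V$ splits into non-empty sets $A,B,C,D$ such that the edges between parts form a blow-up of the proper $3$-edge-colouring of $K_4$. The edges inside the parts are arbitrary. The following trichotomy is well known.

\begin{lem}\label{struct}
If a weighted colouring is not four-part, then either some component is spanning, or there are three components of distinct colours such that every vertex lies in at least two of them.
\end{lem}
\begin{proof}
Let $K$ be a heaviest component, say of colour $1$, and suppose that $X=V\setminus K$ is non-empty. Let $L$ be the component of an edge between $K$ and $X$, say of colour $2$. By maximality $K\setminus L\ne\emptyset$. The edges between $K\setminus L$ and $X\cap L$ have colour $3$, so they lie in one component $L'$. If $X\subseteq L$ then $K,L,L'$ are as required. Otherwise $K\cap L$ and $X\setminus L$ also lie in one component of colour $3$, which differs from $L'$ by maximality. The colour of every edge between two of the sets $K\cap L$, $K\setminus L$, $X\cap L$, $X\setminus L$ is now forced, and the colouring is four-part.
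\end{proof}

\section{Proof of the main result}

The heart of Theorem~\ref{main} is the following statement. The two components in a pair may have the same colour and may coincide.

\begin{thm}\label{weighted}
Suppose that for every pair of components $K,L$ of a weighted colouring there is a barrier for $K\cup L$ of value at least $1$. Then $|V|\ge17/3$.
\end{thm}

We first give the construction, which also shows that $17/3$ is best possible. We then deduce Theorem~\ref{main} from Theorem~\ref{weighted}, and prove the latter in the last two subsections.

\subsection{The upper bound}

\begin{pro}\label{upper}
There is a $3$-colouring of $K_{17m}$ in which any two monochromatic paths cover at most $14m+2$ vertices.
\end{pro}
\begin{proof}
Split the vertices into sets $B_1,B_2,G,R$ of sizes $m,2m,4m,10m$. Start from the nested colouring in which the edges meeting $B_1\cup B_2$ are blue, the other edges meeting $G$ are green, and the edges inside $R$ are red. Then recolour red all edges between $B_2$ and $G$.

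Every green edge meets $G$, so a green path has at most $8m+1$ vertices, and it lies in $G\cup R$. Every blue edge meets $B_1\cup B_2$, so a blue path has at most $6m+1$ vertices. At most $m+1$ of them are in $G$, since all blue neighbours of $G$ are in $B_1$. A red path either lies in $R$, or alternates between $B_2$ and $G$ and has at most $4m+1$ vertices.

In particular, every monochromatic path has at most $4m+1$ vertices outside $R$. So if one of the two paths is a red path in $R$, they cover at most $14m+1$ vertices. If both are green, they lie in $G\cup R$, which has $14m$ vertices. In all other cases they cover at most $(8m+1)+(6m+1)$ vertices.
\end{proof}

Taking $m=\lceil n/17\rceil$ and deleting $17m-n$ vertices proves the second half of Theorem~\ref{main}. Taking $m=4$ already disproves Conjecture~\ref{conj} for $n=68$.

\subsection{The lower bound}

We use the connected matching method of \L uczak \cite{Lu}. We need the standard facts that in a graph the maximum weight of a fractional matching equals the minimum weight of a fractional vertex cover, and that both optima are attained with values in $\{0,\frac12,1\}$ (see \cite{SU}). The next lemma passes from complete to almost complete graphs. Other reductions of this kind appear in \cite{Le,LTWY}.

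\begin{lem}\label{almost}
For every $\eta>0$ there is $\mu>0$ such that the following holds for large $N$. Let $\Gamma$ be a $3$-coloured graph with $N$ vertices and at most $\mu N^2$ non-edges. Then $\Gamma$ has two monochromatic components whose union has a fractional matching of weight at least $(14/17-\eta)N/2$.
\end{lem}
\begin{proof}
Suppose not. Then each pair of components has a half-integral fractional cover $y$ of weight less than $(14/17-\eta)N/2$. The function $1-2y$ is a barrier for this pair, and its sum exceeds $(3/17+\eta)N$.

Call a component large if it has more than $\eta N/8$ vertices. In each colour, let every large component be a \emph{block}, and group the other components into blocks of at most $\eta N/4$ vertices, using at most $8/\eta+1$ blocks in total. Given two blocks, choose a component in each and take the above barrier for them. On either block which is not a large component, replace its positive values by $0$. This gives a barrier for the two blocks with sum more than $(3/17+\eta/2)N$.

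Call two vertices equivalent if they lie in the same three blocks and all these barriers agree on them. The number of classes is bounded by some $T=T(\eta)$. Discard the classes with fewer than $\eta N/(4T)$ vertices, which removes at most $\eta N/4$ vertices. If $\mu$ is small enough, then $\Gamma$ has an edge between any two remaining classes and an edge inside each of them. The colours of such edges define a colouring on the set of remaining classes. Weight each class by its size divided by $(3/17+\eta/4)N$.

The edges of any component of this weighted colouring come from a single block. Hence every pair of components has a barrier of value at least $1$. The total weight is less than $17/3$, contradicting Theorem~\ref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove the first half. Fix $\eta>0$, take $\mu$ from Lemma~\ref{almost}, and let $\varepsilon$ be much smaller than $\mu$ and $\eta$. The multicolour regularity lemma (see \cite{KS}) gives disjoint clusters $V_1,\dots,V_N$ of equal size $m\ge(1-\varepsilon)n/N$, with $N$ large but bounded independently of $n$, such that all but $\varepsilon N^2$ pairs are $\varepsilon$-regular in every colour. Let $\Gamma$ be the graph of regular pairs, each with a majority colour. For an edge $ij$ of $\Gamma$ we use only the following property.
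\begin{itemize}
\item[$(*)$] Any subsets of $V_i$ and $V_j$ of size at least $\varepsilon m$ are joined by an edge with the colour of $ij$.
\end{itemize}
By Lemma~\ref{almost} and half-integrality, two components of $\Gamma$ contain a multiset of at least $(14/17-\eta)N$ edges which meets each vertex at most twice. Reserve $\lceil3\varepsilon m\rceil$ vertices in each cluster, and take two disjoint sets of size $m'=\lceil(1-4\varepsilon)m/2\rceil$ from the rest. Each edge of the multiset then has its own pair $X,Y$ of such sets.

We find a long path in each pair by the depth-first search argument of \cite{BKS}. Run the search in the bipartite graph of the relevant colour, and stop when the sets $D$ of finished vertices and $D'$ of unvisited vertices have equal size. The other vertices form a path of even order, so $|D\cap X|=|D'\cap Y|$ and $|D\cap Y|=|D'\cap X|$. There is no edge between $D$ and $D'$, so by $(*)$ these numbers are less than $\varepsilon m$. Thus the path has at least $2m'-4\varepsilon m$ vertices.

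Now order cyclically the paths belonging to one component, and join each to the next as follows. The last $2\lceil\varepsilon m\rceil$ vertices of a path include $\varepsilon m$ vertices of some cluster $V_i$, and the first $2\lceil\varepsilon m\rceil$ vertices of the next include $\varepsilon m$ vertices of some $V_j$. Take a non-trivial walk of length at most $N$ from $i$ to $j$ in the component. Earlier connections use boundedly many vertices, so every cluster has $2\varepsilon m$ unused reserved vertices. By $(*)$, at least $\varepsilon m$ of these are reachable at each step of the walk. A last application of $(*)$ gives a connecting path of bounded length.

After trimming the ends of the paths we obtain at most two disjoint monochromatic cycles. They cover at least $(14/17-\eta)N\cdot(1-13\varepsilon)m\ge(14/17-2\eta)n$ vertices.
\end{proof}

For the rest of the section we fix a counterexample to Theorem~\ref{weighted}, and write $n=|V|<17/3$.

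\subsection{Four-part colourings}

\begin{pro}\label{four}
The colouring is not four-part.
\end{pro}
\begin{proof}
Suppose that it has parts $A,B,C,D$ of weights $a\ge b\ge c\ge d$. There are six components, which we denote by $AB$, $AC$ and so on. Let $\alpha_B$ be the largest value on $A$ of a barrier for the edges of $AB$ inside $A$, and define $\alpha_{BC}$ in the same way from $AB\cup AC$. We use other subscripts analogously, and the letters $\beta,\gamma$ for the parts $B,C$. Each of these numbers lies between $0$ and the weight of its part, and Lemmas~\ref{nested} and~\ref{CL} apply inside each part. Put
$$p=\alpha_B-b,\quad q=\alpha_C-c,\quad r=\beta_C-c,\quad x=a-b,\quad y=b-c,\quad s=c+d,$$
so that $p\le x$, $q\le x+y$ and $r\le y$. Applying (B1) to the three pairs of disjoint components gives
\begin{equation}\label{opp}
p^++(\gamma_D-d)^+\ge1,\qquad q^++(\beta_D-d)^+\ge1,\qquad r^++(\alpha_D-d)^+\ge1.
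\end{equation}
Applying it to the pair $AB,AC$ and the sets $A$, $B\cup C$ gives
\begin{equation}\label{adj}
d+\max\{0,\ \alpha_{BC}-b-c,\ \beta_A+\gamma_A-a\}\ge1,
\end{equation}
and the same holds after any permutation of the parts.

\textbf{Step 1: $c\ge1$.} If $c<1$ then \eqref{opp} gives $x\ge1-c+d$, so $b+c+d-a<1$. Hence \eqref{adj}, for the pairs $AB,AC$ and $AB,AD$, gives $\alpha_{BC}\ge1+b+c-d$ and $\alpha_{BD}\ge1+b+d-c$. The corresponding barriers on $A$ do not cross, so $a\ge3+3b+d-c$ by Lemma~\ref{nested}. Thus $n\ge3+4b$ and $b<1$. Now the pair $AC,AD$ gives $\alpha_{CD}\ge1+c+d-b$ as well. Lemma~\ref{nested} for all three barriers yields $a\ge7-b$, a contradiction.

\textbf{Step 2: $\alpha_{BC}<1+b+c-d$.} Otherwise $n\ge1+2b+2c$, so $y<1/3$, and $\alpha_D>2/3$ by \eqref{opp}. Lemma~\ref{nested} gives $a\ge\alpha_{BC}+\alpha_D$. Hence $n\ge1+2b+2c+2/3\ge17/3$, a contradiction.

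Consequently, if $d<1$ then \eqref{adj}, for the three pairs of components avoiding $D$, becomes
\begin{equation}\label{tri}
\beta_A+\gamma_A-a\ge1-d,\qquad\alpha_B+\gamma_B-b\ge1-d,\qquad\alpha_C+\beta_C-c\ge1-d.
\end{equation}

\textbf{Step 3: $d<1$.} Suppose that $d\ge1$. As $n<6$, we have $b<1+d$. Then \eqref{opp} gives $\alpha_B\ge1+d+y$ and $\alpha_C,\alpha_D\ge1+d-y$. By Lemma~\ref{CL}, $a\ge2+2d-y$, so $n\ge2+3d+2c\ge7$, a contradiction.

\textbf{Step 4: $s+x\ge2$.} This follows from Step 1 if $d+x\ge1$. Otherwise \eqref{opp} and \eqref{tri} give $\gamma_A\ge1-d+x$, $\gamma_B\ge1-d-x$ and $\gamma_D\ge1+d-x$. Lemma~\ref{CL} then gives $2c\ge4-2d-2x$, as required.

Since $n=2b+s+x$, we get $b<11/6$ and $y<5/6$. The first inequality in \eqref{tri} gives $\beta_A\ge a+1-s$, so $x\le s-1$ and $s\ge3/2$. Also $\alpha_D\ge1+d-r^+$ by \eqref{opp}. Let $\Sigma$ be the sum of the three left-hand sides in \eqref{tri}. Then
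\begin{align}
n&=d+\Sigma+(2a-\alpha_B-\alpha_C)+(2b-\beta_A-\beta_C)+(2c-\gamma_A-\gamma_B)\notag\\
&\ge d+\Sigma+\alpha_D+\beta_D+(2c-\gamma_A-\gamma_B),\label{sum}
\end{align}
by Lemma~\ref{CL}, and $\Sigma\ge3-3d$. We finish by considering three cases.

\textbf{Case 1: $p\le0$.} Here $\gamma_D\ge1+d$ and $\gamma_A,\gamma_B\ge1-d$, so $2c-\gamma_A-\gamma_B\ge2$ by Lemma~\ref{CL}. Hence $c\ge2-d$, which together with $c\ge1+d$ gives $c\ge3/2$. So $y<1/3$ and $\alpha_D>d+2/3$. Moreover $n=2c+s+2y+x\ge5+q$, so $q<1$ and $\beta_D>d$. Now \eqref{sum} gives $n>17/3$.

\textbf{Case 2: $p>0\ge q$.} Here $\beta_D\ge1+d$, so $\beta_C\le2b-\beta_A-\beta_D\le b+c-2<c$. Thus $r<0$ and $\alpha_D\ge1+d$. By \eqref{sum} and Lemma~\ref{CL} we have $n\ge5+\gamma_D$. So $\gamma_D<2/3$, and $p>1/3$ by \eqref{opp}. Using $\Sigma\ge2-2d+p+\gamma_B$ and $\gamma_A\le c$ in \eqref{sum}, we get $n\ge4+p+s>35/6$.

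\textbf{Case 3: $p,q>0$.} Lemma~\ref{CL} in $A$ gives
$$2(\beta_A+s-1)\ge2a\ge b+c+p+q+\alpha_D+\min(c,\alpha_D).$$
If $\alpha_D\ge c$, then $\beta_A\le b$ and $p\ge1+d-c$ turn this into $b+d\ge3$, which is false. Otherwise it gives $2\beta_A\ge4+y+q-2r^+$. Since $\beta_A\le b<2$, we must have $r>0$. As $\beta_D\ge(1-q)^+$ by \eqref{opp}, Lemma~\ref{CL} in $B$ gives
$$2b\ge\beta_A+\beta_C+\beta_D\ge2+\tfrac y2+\tfrac q2+c+(1-q)^+\ge\tfrac52+\tfrac y2+c.$$
So $b+y/2\ge5/2$, contradicting $b<11/6$ and $y<5/6$.
\end{proof}

\subsection{The remaining colourings}

Any barrier $g$ of value at least $1$ satisfies $n\ge2|S(g)|+1$, and so
\begin{equation}\label{small}
|S(g)|<7/3\quad\text{and}\quad|U(g)|>n/2.
\end{equation}
From now on $\{i,j,k\}=\{1,2,3\}$. We will choose a component $K_i$ of each colour $i$, and barriers $g_i$ for $K_j\cup K_k$ of value at least $1$. Call an edge \emph{main} if it lies in $K_1$, $K_2$ or $K_3$. Every edge at a vertex of $K_1\cap K_2\cap K_3$ is main, and a main edge $uv$ with $g_i(u)+g_i(v)>0$ lies in $K_i$. In particular, no edge between $P_{ij}=I_i\cap U_j$ and $P_{ji}$ is main.

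\begin{clm}\label{choice}
The components and barriers can be chosen so that
\begin{itemize}
\item[(i)] $I_i\subseteq K_i$ for each $i$;
\item[(ii)] $U_1\cap U_2\cap U_3\subseteq K_1\cap K_2\cap K_3$;
\item[(iii)] if $g_i$ crosses both $g_j$ and $g_k$, then $U_i\subseteq K_i$ and $U_j\cap U_k\subseteq K_j\cap K_k$;
\item[(iv)] if all three pairs cross, then every vertex lies in at least two of $K_1,K_2,K_3$.
\end{itemize}
\end{clm}
\begin{proof}
By Proposition~\ref{four} and Lemma~\ref{struct} there are two cases.

\textbf{Case 1: some component, say $K_1$, is spanning.} Let $K_2,K_3$ be heaviest components of their colours, and choose the barriers arbitrarily. Take $v\in I_3$, and let $L,L'$ be its components of colours $2,3$. No edge from $v$ to $U_3$ lies in $K_1\cup K_2$, so $U_3\subseteq L\cup L'$.

Suppose that $L'\ne K_3$. Then $|L'|\le n/2$, so $U_3\not\subseteq L'$. Hence $v$ sends an edge of colour $2$ into $U_3$, so $L\ne K_2$ and also $U_3\not\subseteq L$. Every vertex of $I_3$ is joined in colour $2$ or $3$ to a vertex of $L\setminus L'$ and to a vertex of $L'\setminus L$, and therefore $I_3\subseteq L\cap L'$. It follows that
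$$|K_2|\ge|L|\ge|I_3|+|L\cap K_3|,\qquad|K_3|\ge|L'|\ge|I_3|+|L'\cap K_2|.$$
Adding these gives $|K_2\setminus L'|+|K_3\setminus L|\ge2|I_3|$. Both sets on the left lie in $S_3$, contradicting $|S_3|<|I_3|$. So $I_3\subseteq K_3$, and by symmetry $I_2\subseteq K_2$. This proves (i).

An edge from $U_2\cap K_3$ to $I_2$ must have colour $2$, so $U_2\cap K_3\subseteq K_2$. By symmetry assume $|I_3|\ge|I_2|$. Then there is a vertex in $I_3\cap U_2$. It lies in all three $K_i$, so its edges to $U_3$ lie in $K_3$. Thus $U_3\subseteq K_3$ and $U_2\cap U_3\subseteq K_2\cap K_3$. Finally $g_2$ and $g_3$ do not cross, since all edges between $K_2$ and $K_3$ are main. This gives (ii)--(iv).

\textbf{Case 2: every vertex lies in at least two of the components $L_1,L_2,L_3$, where $L_i$ has colour $i$.} Take barriers $g_i$ for $L_j\cup L_k$. All edges between $L_i$ and $V\setminus L_i$ lie in $L_j\cup L_k$. So if $I_i\subseteq L_i$ for all $i$, then $U_i\subseteq L_i$ for all $i$, and we can take $K_i=L_i$.

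Otherwise, say, there is a vertex $v\in I_3\setminus L_3$. Let $K_1=L_1$ and $K_2=L_2$, and let $K_3$ be the component of $v$ in colour $3$. Keep $g_3$ and choose new barriers $g_1,g_2$. As $v\in K_1\cap K_2$, its edges to $U_3$ have colour $3$, so $U_3\subseteq K_3\subseteq K_1\cap K_2$. This gives (ii), and shows that $g_3$ crosses neither $g_1$ nor $g_2$, so (iii) and (iv) are vacuous. A vertex outside $K_1$ is joined to all of $K_3$ in $K_2$. If it were in $I_1$ we would have $U_3\subseteq S_1$, contradicting \eqref{small}. So $I_1\subseteq K_1$, and likewise $I_2\subseteq K_2$.
\end{proof}

Let $Q_k=P_{ij}\cup P_{ji}$, which is exactly the set where $g_i+g_j>0$. Suppose that $g_i$ and $g_j$ cross. The edges between $P_{ij}$ and $P_{ji}$ are not main, so by (i) they have colour $k$. Thus they all lie in one component $M_k\ne K_k$ of colour $k$. Since $Q_k\subseteq U_i\cap U_j$ is disjoint from $K_k$, (ii) gives
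\begin{equation}\label{cross}
Q_k\subseteq M_k\cap S_k.
\end{equation}
In this situation we fix a barrier $h_k$ for $K_k\cup M_k$ of value at least $1$.

The next claim is where the constant is attained; equality holds throughout for the colouring of Proposition~\ref{upper}.

\begin{clm}\label{one}
At least two of the three pairs $g_i,g_j$ cross.
\end{clm}
\begin{proof}
If no pair crosses then $n\ge7$ by Lemma~\ref{nested}. So suppose that only $g_1$ and $g_2$ cross. Then $I_3$ is disjoint from $I_1\cup I_2$. Let $Z=I_3\cap U_1\cap U_2$. If $Z$ were empty, then \eqref{cross} would give
$$2\le(g_1+g_2)[V]=|P_{12}|+|P_{21}|-|S_1\setminus I_2|-|S_2\setminus I_1|\le2|S_3|-|I_3|\le|S_3|-1,$$
contradicting \eqref{small}. So $Z\ne\emptyset$, and since $g_3$ crosses neither $g_1$ nor $g_2$, we have $I_1\cup I_2\subseteq S_3$.

By (ii), every edge at $Z$ is main. An edge from $Z$ to $I_1\cap I_2$ would have to lie in both $K_1$ and $K_2$, so $I_1\cap I_2=\emptyset$. Writing $\sigma=|S_1|+|S_2|$, we get $|S_3|\ge|I_1|+|I_2|\ge2+\sigma$, and so $|Z|\ge|I_3|-\sigma\ge3$. By \eqref{small} there is $z\in Z$ with $h_3(z)\ge0$. All edges from $z$ to $U_3$ lie in $K_3$, so $h_3\le0$ on $U_3$.

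The sets $P_{12}$ and $P_{21}$ are disjoint subsets of $S_3$, each of weight at least $1-\sigma\ge3-|S_3|$. By (B1),
$$1\le h_3[V]\le h_3[S_3]\le|S_3|-2\min(|P_{12}|,|P_{21}|)\le3|S_3|-6.$$
Hence $|S_3|\ge7/3$, contradicting \eqref{small}.
\end{proof}

To deal with more crossings we pass to an asymmetric statement, in which the barriers $h_k$ may have different values. From now on the colouring, the components and the barriers stay fixed, and only the weights change. Call a non-negative weighting of $V$ \emph{admissible} if its total weight is at most $17/3$ and $g_i[V]\ge1$ for all $i$. In the next two claims all weights refer to such a weighting, $n$ denotes its total weight, and vertices of weight zero are ignored. We write $H_k=\min(1,h_k[V])$.

\begin{clm}\label{two}
Suppose that $g_1$ crosses both $g_2$ and $g_3$. Every admissible weighting with $|I_2\cap I_3|=0$ satisfies $n\ge11/3+H_2+H_3$.
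\end{clm}
\begin{proof}
The \emph{type} of a vertex $v$ is $(g_1(v),g_2(v),g_3(v))$. We have $g_2+g_3\le1$. By \eqref{cross}, $g_1+g_2>0$ implies $g_3=-1$, and $g_1+g_3>0$ implies $g_2=-1$. Partition $V$ as follows.
\begin{center}
\begin{tabular}{ll}
$X$: types $(-1,1,0)$ and $(-1,0,1)$, & $Y$: types $(1,-1,1)$ and $(0,-1,1)$,\\
$Z$: types $(1,1,-1)$ and $(0,1,-1)$, & $R$: all other types.
\end{tabular}
\end{center}
Let $\rho=1-g_1-2g_2-2g_3$. The above rules show that $\rho\ge0$ everywhere, and that $\rho\ge2$ on $R$ except at type $(0,0,0)$. Also $\rho[V]\le n-5\le2/3$.

Let $F=I_1\cap I_2$. On $Q_3\setminus F$ we have $\rho\ge1$ and $g_1+g_2=1$. So $|Q_3\setminus F|\le2/3$, and $(g_1+g_2)[V]\ge2$ gives $|F|\ge2/3$. All edges between $F$ and $Q_3$ lie in $M_3$, so $h_3[Q_3]\le0$ by (B2). Type $(0,0,0)$ does not occur: by (ii) the edges from such a vertex to $F$ would be main, and would lie in both $K_1$ and $K_2$.

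By (iii) we have $X\subseteq K_2\cap K_3$ and $Y\subseteq K_1$. So the edges between $X$ and $Y$ are main, and hence lie in $K_3$. Since $Z\subseteq Q_3\subseteq Z\cup R$, (B1) gives the first of the following inequalities, and the second is symmetric:
$$h_3[V]\le\big||X|-|Y|\big|+|R\setminus Q_3|,\qquad h_2[V]\le\big||X|-|Z|\big|+|R\setminus Q_2|.$$
Suppose that $|Y|\ge|X|$. The function $\rho+(g_1-g_2)/2=1-\frac12g_1-\frac52g_2-2g_3$ is at least $-1$ on $X$, at least $1$ on $Y\cup R$ and at least $0$ on $Z$. Hence $h_3[V]\le n-5$, so $H_2+H_3\le n-4$. The case $|Z|\ge|X|$ is symmetric.

Now suppose that $|X|>|Y|,|Z|$, and let $\phi=\frac32-\frac52g_1-2g_2-2g_3$. This function equals $2$ on $X$ and is at least $-1$ on $Y\cup Z$. It equals $1$ at the types $(1,-1,0)$ and $(1,0,-1)$, which make up $R\cap(Q_2\cup Q_3)$, and it is at least $2$ on the rest of $R$. Therefore
$$h_2[V]+h_3[V]\le\phi[V]\le\tfrac32n-\tfrac{13}2\le n-\tfrac{11}3,$$
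where the last step uses $n\le17/3$.
\end{proof}

\begin{clm}\label{three}
Suppose that all three pairs cross. Every admissible weighting satisfies $n\ge8/3+H_1+H_2+H_3$.
\end{clm}
\begin{proof}
By (iii) and (iv), $V$ is partitioned into $W=K_1\cap K_2\cap K_3$ and the sets $A_i=V\setminus K_i$, and we have $M_i\subseteq A_i\subseteq S_i$. We use induction on the number of vertices of positive weight. If $|I_j\cap I_k|=0$ for some pair, we are done by Claim~\ref{two}. So for each $i$ there is a vertex $x_i\in I_j\cap I_k$ of positive weight. It has $g_i(x_i)=-1$, and its loop lies in $M_i$, so $h_i(x_i)\le0$.

\textbf{Case 1: some $v\in W$ has positive weight.} The edge $vx_i$ lies in $K_j$ or $K_k$, so $g_k(v)=-1$ or $g_j(v)=-1$. As this holds for each $i$, we may assume that $g_2(v)=g_3(v)=-1$. We will remove a total weight $\Delta$, enough to empty some vertex, in such a way that no $g_i[V]$ decreases and $H_1+H_2+H_3$ decreases by at most $\Delta$. The claim then follows by induction. The edge $vx_1$ lies in $K_2$ or $K_3$, so one of the two sums $h_2(v)+h_2(x_1)$ and $h_3(v)+h_3(x_1)$ is at most $0$. The other is at most $2$.

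If $g_1(v)=1$ then the loop at $v$ lies in $K_1$. If $g_1(v)=-1$ we can number the colours so that this holds. In either situation remove weight $\varepsilon$ from each of $v$ and $x_1$, with $\varepsilon$ as large as possible. Then neither $h_1[V]$ nor any $g_i[V]$ decreases, and $H_2+H_3$ decreases by at most $2\varepsilon$.

If $g_1(v)=0$ then $vx_2$ and $vx_3$ lie in $K_1$. Remove $2\varepsilon$ from each of $v,x_1$ and $\varepsilon$ from each of $x_2,x_3$, again with $\varepsilon$ as large as possible. The values $g_i[V]$ are unchanged, and $h_1[V]$ does not decrease. One of $H_2,H_3$ decreases by at most $\varepsilon$ and the other by at most $5\varepsilon$, as required.

\textbf{Case 2: $|W|=0$.} Let $a_k=|A_k|$. For $i\ne k$, let $\delta_{ki}\in[0,a_k]$ be the largest value on $A_k$ of a barrier for the edges of colour $i$ inside $A_k$. These edges all lie in $K_i$. Put
$$G_i=\delta_{jk}+\delta_{kj}-a_i,\qquad c_k=2a_k-\delta_{ki}-\delta_{kj}.$$
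Then $G_i\ge g_i[V]\ge1$ and $n=\sum_i(G_i+c_i)$. We show that
\begin{equation}\label{key}
H_k\le c_k+|G_i-G_j|/2.
\end{equation}
We may assume that $c_k<1$. All edges between $A_i$ and $A_j$ lie in $K_k$, so (B1) gives $h_k[A_i\cup A_j]\le\max\{0,\delta_{ik}-a_j,\delta_{jk}-a_i\}$. Moreover,
$$G_j-G_i=(\delta_{ik}-a_j)+(a_i-\delta_{jk})+(\delta_{ki}-\delta_{kj})\ge2(\delta_{ik}-a_j)-c_k,$$
and the same holds with $i$ and $j$ exchanged. So $h_k[A_i\cup A_j]\le(c_k+|G_i-G_j|)/2$.

Next let $f,f'$ be barriers on $A_k$ attaining $\delta_{ki},\delta_{kj}$. Let $F$ and $F'$ be the subsets of $A_k$ on which $f+f'=2$ and $f+f'\ge1$ respectively. With $m=|F'\setminus F|$ and $m'=|A_k\setminus F'|$ we have $m+2m'\le c_k<1$. The function $g_i+g_j$ has value at least $2$ and is positive only on $Q_k\subseteq A_k$. Hence $|Q_k|\ge1$, so $Q_k$ meets $F$, and also
$$2|F|+m\ge\delta_{ki}+\delta_{kj}\ge(g_i+g_j)[A_k]\ge2.$$
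All edges between $F$ and $F'$ have colour $k$, and as $F$ meets $Q_k$ they lie in $M_k$. By (B2), $h_k[F']\le(m-|F|)^+\le(3m/2-1)^+\le m/2$. So $h_k[A_k]\le m/2+m'\le c_k/2$, which proves \eqref{key}.

Summing \eqref{key} over $k$, we obtain
$$H_1+H_2+H_3\le\sum_ic_i+\max_iG_i-\min_iG_i\le\sum_i(c_i+G_i)-3=n-3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
The original weighting is admissible, and $H_k=1$ whenever $h_k$ is defined. By Claim~\ref{one}, two or three pairs cross. If exactly two do, we may assume that $g_2$ and $g_3$ do not cross. Then $I_2\cap I_3=\emptyset$, and Claim~\ref{two} gives $n\ge17/3$. If all three pairs cross, Claim~\ref{three} gives the same bound. Either way this contradicts $n<17/3$.
\end{proof}

\section{Concluding remarks and open problems}

Together with the results quoted in the introduction, Theorem~\ref{main} gives the asymptotic solution of the problem of Gy\'arf\'as, S\'ark\"ozy and Selkow for three colours. One, two and three disjoint monochromatic paths or cycles cover proportions $1/2$, $14/17$ and $1$ of the vertices. Our proof uses the regularity lemma and does not determine the lower order term.

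\begin{qn}
Is there a constant $C$ such that every $3$-coloured $K_n$ contains two disjoint monochromatic paths covering at least $14n/17-C$ vertices?
\end{qn}

For $t$ colours, a single path using $t-1$ of them misses only about $n/(2^t-1)$ vertices \cite{BK}. We have seen that $t-1$ monochromatic paths may miss more than this already when $t=3$, and it would be interesting to know how the gap grows.

\begin{qn}
For $t\ge4$, what proportion of the vertices of a $t$-coloured complete graph can always be covered by $t-1$ disjoint monochromatic paths?
\end{qn}

The reduction in Lemma~\ref{almost} works for any number of colours and paths. The main obstacle is that Lemma~\ref{struct} has no equally simple analogue for four or more colours.

\end{document}
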